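\documentclass[aps,twocolumn,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Gam}{\varGamma_0}
\newcommand{\Gc}{\varGamma_\mathrm{c}}
\newcommand{\Om}{\varOmega_0}
\newcommand{\Oi}{\varOmega_\mathrm{i}}
\newcommand{\ki}{\kappa_\mathrm{i}}
\newcommand{\kt}{\kappa_\mathrm{t}}
\newcommand{\ka}{\kappa_\mathrm{a}}
\newcommand{\nth}{n_\mathrm{th}}
\newcommand{\nfin}{n_\mathrm{fin}}
\newcommand{\nB}{n_\mathrm{B}}
\newcommand{\nF}{n_\mathrm{F}}
\newcommand{\geff}{g_\mathrm{eff}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal Photon-Pressure Cooling with a Negative Mass Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven Kerr cavity has an effective negative mass mode, through which a blue-detuned pump can cool a low-frequency oscillator. Quantum heating and the cavity linewidth stop this cooling at a finite occupation, however strong the pump.
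Here, we show theoretically that one lossy auxiliary resonator removes both obstacles. The occupation can then be brought arbitrarily close to $2\nth/(1+\sqrt{1+\Co\nth})$, where $\nth$ is the thermal occupation and $\Co$ is the cooperativity with respect to the internal cavity loss.
We prove that no blue-sideband scheme does better, even with arbitrary nonlinearities, squeezing, pulses or feedback.
For the full photon-pressure interaction at a given mean photon number, we prove that every scheme obeys $\nth-n\leq\Co n(n+1)$. In the linearized high-$Q$ regime this limit is attained as well, again with a negative mass mode.
\end{abstract}

\maketitle

Cooling a low-frequency oscillator through a driven cavity is the first step of many experiments in optomechanics and photon-pressure circuits \cite{Marquardt07,WilsonRae07,Teufel11,Rodrigues21}.
The basic red-sideband method has been extended with injected squeezing \cite{Clark17}, intracavity squeezing \cite{Asjad19,Gan19,Lau20}, Josephson nonlinearities \cite{Bothner22,Rodrigues22,Zoepfl23,DiazNaufal24,Sengupta25}, pulses \cite{Wang11}, modulated drives and auxiliary modes \cite{Jansen26}, and feedback \cite{Rossi18,Ernzer23,Fujimoto26}.
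Less is known about the best possible scheme.
Coherent controllers have been optimized within linear families and compared with measurement-based ones \cite{Hamerly12,Jacobs15}, a thermodynamic bound exists for Gaussian measurement feedback \cite{Kumasaki25}, and a limit for bounded interactions has been supported by structural and numerical arguments \cite{Wang13}.
To our knowledge, the lowest occupation that an unrestricted controller can reach through a lossy cavity has not been determined.

A particularly unusual method was demonstrated by Rodrigues, Steele and Bothner \cite{RSB}.
They drove a Kerr cavity so that its idler resonance acquired the inverted susceptibility of a negative mass oscillator, and used a pump on the \emph{blue} sideband of this resonance to cool a radio-frequency (RF) circuit from about $13.5$ to $3.5$ quanta.
According to their theory, even an infinitely strong pump would leave $2.1$ quanta.

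Here, we remove this floor and determine the exact limit of blue-detuned cooling.
We first show that damping the signal resonance alone purifies and broadens the negative mass mode.
We then prove a lower bound on the occupation that holds for all controllers, and find that the damped negative mass mode approaches it.
Finally, we extend the bound to the unlinearized interaction, where it covers every choice of pump, and construct a scheme that attains it.
All results are analytical, and the numbers given for our schemes are values of formulas.
Complete derivations are in the Supplemental Material below.

We begin with the scheme of Ref.~\cite{RSB}.
A drive at $\omega_\mathrm{d}$ splits the response of a high-frequency (HF) Kerr cavity $c$ into a signal resonance at $\omega_\mathrm{s}=\omega_\mathrm{d}-\Oi$ and an idler resonance at $\omega_0=\omega_\mathrm{d}+\Oi$.
The idler has the susceptibility
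\begin{equation}
\chi_\G(\omega)=\frac{\G}{\frac{\kappa}{2}+i(\omega-\omega_0)},\qquad \G<0,
\label{eq:chi}
\end{equation}
where $\kappa=\ki+\kappa_\mathrm{e}$ is the sum of the internal and external decay rates.
Both resonances belong to one Bogoliubov mode $\beta$, with
\begin{equation}
c=\sqrt{1+|\G|}\,\beta+\sqrt{|\G|}\,\beta^\dagger .
\label{eq:bog}
\end{equation}
The RF mode $b$ has frequency $\Om$, linewidth $\Gam$ and thermal occupation $\nth>0$.
A pump at $\omega_0+\Om$ generates the interaction $g_-(c^\dagger b^\dagger+cb)$, where we set $\hbar=1$.
Its resonant part exchanges quanta between $b$ and $\beta$ at the rate $\geff=\sqrt{|\G|}\,g_-$.
For $g_-\to\infty$ the RF occupation tends to \cite{RSB}
\begin{equation}
n_\mathrm{lim}=\frac{\Gam\nth+\kappa|\G|}{\kappa+\Gam}.
\label{eq:old}
\end{equation}
The first term arises because heat can leave only at the rate $\kappa$.
The second is quantum heating \cite{Dykman11}.
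By Eq.~(\ref{eq:bog}), emitting a photon at $\omega_\mathrm{s}$ removes a quantum from $\beta$, but emitting one at $\omega_0$ adds a quantum.

Since the two emission processes occur at different frequencies, they can be given different rates.
We couple the cavity to a cold linear resonator at $\omega_\mathrm{s}$, which we call the drain.
Frequency-selective loss of this kind is known from dressed qubits and Kerr cat qubits \cite{Murch12,Putterman22}.
Let $\ka$ be the linewidth of the drain and $J$ its coupling to $\beta$, and let $\Oi$ be large compared to all coupling and decay rates.
A broad drain then raises the linewidth of $\beta$ and lowers its occupation to
\begin{equation}
\kt=\kappa+\frac{4J^2}{\ka},\qquad N=\frac{\kappa}{\kt}|\G|.
\label{eq:drain}
\end{equation}
The idler susceptibility keeps the form of Eq.~(\ref{eq:chi}) with $\kappa\to\kt$ and the same $\G$.
The mode therefore still has a negative mass, but its occupation can now be set independently of $\G$.
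The final RF occupation is
\begin{equation}
\nfin=\frac{\Gam\nth+\Gc N}{\Gam+\Gc},\qquad
\frac{1}{\Gc}=\frac{\kt+\Gam}{4\geff^2}+\frac{1}{\kt}.
\label{eq:nfin}
\end{equation}

We now increase $|\G|$ and $\kt$ together, at fixed $N$ and fixed $g_-$.
With a weakly coupled feedline, $\kappa\to\ki$, the cooling rate tends to $\Gc=\Gam\Co N$, where
\begin{equation}
\Co=\frac{4g^2}{\ki\Gam}
\label{eq:C}
\end{equation}
is the internal cooperativity and here $g=g_-$.
The heat balance becomes $\nth-\nfin=\Co N(\nfin-N)$.
The best choice is $N=\nfin/2$, for which $\nfin$ tends to
\begin{equation}
\nB=\frac{2\nth}{1+\sqrt{1+\Co\nth}}
\label{eq:nB}
\end{equation}
with an error of order $1/|\G|$.
In contrast to Eq.~(\ref{eq:old}), this vanishes for a strong pump.

A large improvement does not require a large $|\G|$.
Take the values of Ref.~\cite{RSB}, namely $\G=-0.35$, $\kappa=2\pi\cdot290\,$kHz, $\Gam=2\pi\cdot45\,$kHz and $\nth=13.5$, and choose $\geff=2\pi\cdot1\,$MHz.
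In the limit of large $\Oi$, a drain with $J=2\pi\cdot1.5\,$MHz and $\ka=2\pi\cdot4\,$MHz lowers the predicted occupation from $2.15$ to $0.57$ (Supplemental Note 3).

Could a more elaborate device go below $\nB$?
To decide this, we consider the master equation
\begin{align}
\dot\rho={}&-i[\Om b^\dagger b+b^\dagger F+F^\dagger b,\rho]+\ki\D[c]\rho+\Li_\mathrm{ctrl}(t)\rho\nonumber\\
&+\Gam(\nth+1)\D[b]\rho+\Gam\nth\D[b^\dagger]\rho ,
\label{eq:ME}
\end{align}
with $\D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.
Blue-sideband pumping corresponds to $F=g_-(t)c^\dagger$.
The controller $\Li_\mathrm{ctrl}$ is \emph{any} time-dependent Lindblad generator acting on the cavity and on any number of further systems other than $b$.
It may contain nonlinear elements, squeezed inputs, quantum memories and detectors.
We also allow classical feedback forces applied directly to $b$.
What the controller cannot access are the RF bath and the internal bath of the cavity.

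Let $n$ be the long-time average of $\av{b^\dagger b}-|\av{b}|^2$, and let $g^2$ in Eq.~(\ref{eq:C}) be the long-time average of $|g_-|^2$.
We prove that every controller obeys
\begin{equation}
\nth-n\leq\frac{\Co}{4}\,n^2 ,
\label{eq:blue}
\end{equation}
which is equivalent to $n\geq\nB$.
Hence $\nB$ is the exact limit of blue-sideband cooling, and a Kerr cavity with one drain is enough to approach it.

The origin of Eq.~(\ref{eq:blue}) is easiest to see for a linear device at weak coupling.
A damping rate $\varGamma_\mathrm{pp}$ requires a susceptibility with $\mathrm{Re}\,\chi=-\varGamma_\mathrm{pp}/2g^2$ at the sideband frequency.
The same susceptibility converts the vacuum noise of the internal bath into heating at the rate $g^2\ki|\chi|^2$.
The net heat flow is thus at most $\varGamma_\mathrm{pp}n-\ki\varGamma_\mathrm{pp}^2/4g^2\leq g^2n^2/\ki$.
The proof in Supplemental Note 1 needs neither linearity nor weak coupling.
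It rests on the fact that $\Li_\mathrm{ctrl}$ commutes with displacements of $b$.
Its strategy is adapted from quantum Cram\'er-Rao bounds for complex amplitudes and waveforms \cite{Yuen73,Holevo82,Tsang11}, and from the limits that dissipation imposes on sensing \cite{Tsang13,Demkowicz17,Miao19,Amoros21}.

The same proof applies to the full photon-pressure interaction $F=g_0c^\dagger c$, without linearization and without any assumption about the pump spectrum.
In this case $g^2$ is the time average of $g_0^2\av{c^\dagger c}$ and counts all cavity photons, including those of a Kerr drive.
For every controller and all values of $g_0$, $\ki$ and $\Om$, we obtain
\begin{equation}
\nth-n\leq\Co\,n(n+1),
\label{eq:full}
\end{equation}
or equivalently
\begin{equation}
n\geq\nF=\frac{2\nth}{1+\Co+\sqrt{(1+\Co)^2+4\Co\nth}}.
\label{eq:nF}
\end{equation}
For a purely red-sideband interaction $F=g_+^*(t)c$, it gives $n\geq\nth/(1+\Co)$ whenever $n\leq1$.
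Cooling below one quantum therefore requires
\begin{equation}
\Co>(\nth-1)\times
\begin{cases}
4 & \text{(blue sideband)},\\
1 & \text{(red sideband)},\\
1/2 & \text{(any scheme)}.
\end{cases}
\label{eq:thresholds}
\end{equation}
No combination of squeezing, nonlinearity and feedback can lower the textbook threshold $\Co=\nth-1$ by more than a factor of two.
If the RF mode starts in thermal equilibrium and $g$ denotes the peak coupling, all these bounds also hold at every instant.

Finally, Eq.~(\ref{eq:nF}) is sharp in the usual linearized regime, $g_0\to0$ at fixed $g$, as $\Om/\Gam\to\infty$.
The scheme that attains it uses a single pump midway between the two quasi-modes, with $\Oi=\Om$ and the signal above the idler.
The pump is then on the red sideband of a positive mass mode and, at the same time, on the blue sideband of a negative mass mode.
The two cooling amplitudes add, $\geff=(\sqrt{1+|\G|}+\sqrt{|\G|})\,g$, at the price of quantum heating $N=|\G|$.
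For $\ki\gg\Gam,\geff$, Eq.~(\ref{eq:nfin}) gives $\nfin=\nF$ if
\begin{equation}
\G=-\frac{\nF^2}{2\nF+1}.
\label{eq:Gopt}
\end{equation}
Supplemental Note 2 extends this to any $\ki$, including strong coupling and unresolved sidebands.
The optimum accepts some backaction heating in return for faster cooling.
Intracavity squeezing that is tuned to cancel this heating \cite{Lau20} gives at best $\nth/(1+\Co)$ at weak coupling.
For $\nth=10^4$ and $\Co=100$, for instance, that is $99$ quanta, whereas $\nF=9.5$.

In conclusion, a drain at the signal frequency removes the floor of negative mass sideband cooling and makes the method asymptotically optimal among all blue-sideband schemes.
The limit of photon-pressure cooling in general is set by $\nth$ and $\Co$ alone, and it is approached when a negative mass mode assists the red sideband.
Both limits are infima that require well separated rates, and we do not claim that $\nF$ is attainable with single-photon strong coupling.
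The bounds do not cover couplings outside Eq.~(\ref{eq:ME}), such as dissipative coupling or a parametric drive applied directly to the low-frequency mode.
Within that model they apply equally to circuits and to mechanical oscillators.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplemental Material for:\\ Optimal Photon-Pressure Cooling with a Negative Mass Mode}
\end{center}

\section{Supplemental Note 1: Theory}

\subsection{Model and assumptions}

We write Eq.~(\ref{eq:ME}) as $\dot\rho=\Li\rho$, where $\rho$ is the joint state of the RF mode, the cavity and the controller.
Any memory or measurement record is part of the controller, so $\rho$ is the unconditional state.
As usual for bosonic master equations, we assume that the evolution preserves the trace and that the expectation values below are finite and piecewise differentiable in time.
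We use the notation
\begin{equation}
\av{Y}=\mathrm{tr}[\rho(t)Y],\qquad \|Y\|^2=\av{Y^\dagger Y},\qquad n(t)=\av{b^\dagger b}-|\av{b}|^2 .
\end{equation}
The Cauchy-Schwarz inequality reads $|\av{Y_1^\dagger Y_2}|\leq\|Y_1\|\,\|Y_2\|$, and in particular $|\av{Y}|\leq\|Y\|$.
We treat two interactions in parallel, and assign to each a pair of non-negative, possibly time-dependent rates $f_\pm$:
\begin{align}
\text{sideband interaction:}\quad & F=g_+^*c+g_-c^\dagger, && f_\pm=|g_\pm|,\label{eq:Flin}\\
\text{full interaction:}\quad & F=g_0c^\dagger c, && f_+=f_-=|g_0|\sqrt{\av{c^\dagger c}}.\label{eq:Ffull}
\end{align}

\subsection{Response of the final amplitude}

We fix a final time $T$ and propagate the RF amplitude backwards from it,
\begin{equation}
\dot X=-\Li^\dagger X,\qquad X(T)=b-\mathrm{tr}[\rho(T)b].
\end{equation}
For $t<T$, the operator $X(t)$ acts on the whole system and can be arbitrarily complicated.
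We will not need its explicit form.
The response of the final amplitude to a small displacement of $b$ at time $t$ is
\begin{equation}
R(t)=\av{[X,b^\dagger]}=\mathrm{tr}(X\mathcal{A}\rho),\qquad \mathcal{A}\rho=[b^\dagger,\rho].
\end{equation}
It satisfies $R(T)=1$ and $\dot R=\mathrm{tr}(X[\mathcal{A},\Li]\rho)$.

We evaluate $[\mathcal{A},\Li]$ term by term.
Neither $\D[c]$ nor $\Li_\mathrm{ctrl}$ acts on the RF mode, so both commute with $\mathcal{A}$.
For $H=\Om b^\dagger b+b^\dagger F+F^\dagger b$ we have $[b^\dagger,H]=-\Om b^\dagger-F^\dagger$.
By the Jacobi identity, the Hamiltonian therefore contributes $i\Om\mathcal{A}\rho+i[F^\dagger,\rho]$.
For the RF bath, $[b,b^\dagger]=1$ gives $[\mathcal{A},\D[b]]=\mathcal{A}/2$ and $[\mathcal{A},\D[b^\dagger]]=-\mathcal{A}/2$.
Altogether,
\begin{equation}
\dot R=\left(\frac{\Gam}{2}+i\Om\right)R+iZ,\qquad Z=\mathrm{tr}(X[F^\dagger,\rho])=\av{[X,F^\dagger]}.
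\label{eq:R}
\end{equation}
A classical feedback force adds a function of the measurement record to $F$.
Such a function commutes with $\rho$, so it leaves $Z$ unchanged.

Next we bound $Z$ in terms of
\begin{equation}
h_+=\|[c,X^\dagger]\|,\qquad h_-=\|[c,X]\|.
\end{equation}
Using $[X,c^\dagger]=[c,X^\dagger]^\dagger$, we find for Eqs.~(\ref{eq:Flin}) and (\ref{eq:Ffull}), respectively,
\begin{equation}
Z=g_+\av{[c,X^\dagger]^\dagger}-g_-^*\av{[c,X]},\qquad
Z=g_0\av{[c,X^\dagger]^\dagger c}-g_0\av{c^\dagger[c,X]}.
\end{equation}
In both cases the Cauchy-Schwarz inequality gives
\begin{equation}
|Z|\leq f_+h_++f_-h_- .
\label{eq:Z}
\end{equation}

\subsection{Noise of the final amplitude}

Every Lindblad generator with jump operators $L_j$ satisfies the identity \cite{Lindblad76}
\begin{equation}
\Li^\dagger(Y^\dagger Y)-(\Li^\dagger Y^\dagger)Y-Y^\dagger(\Li^\dagger Y)=\sum_j[L_j,Y]^\dagger[L_j,Y],
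\end{equation}
as one checks by expanding both sides.
Applying it to $Y=X$ and to $Y=X^\dagger$ gives
\begin{align}
\frac{d}{dt}\av{X^\dagger X}&=\sum_j\|[L_j,X]\|^2\geq\Gam\nth|R|^2+\ki h_-^2,\label{eq:n1}\\
\frac{d}{dt}\av{XX^\dagger}&=\sum_j\|[L_j,X^\dagger]\|^2\geq\Gam(\nth+1)|R|^2+\ki h_+^2.\label{eq:n2}
\end{align}
In Eq.~(\ref{eq:n1}) we kept the jump operators $\sqrt{\Gam\nth}\,b^\dagger$ and $\sqrt{\ki}\,c$, and used $\|[b^\dagger,X]\|\geq|R|$.
In Eq.~(\ref{eq:n2}) we kept $\sqrt{\Gam(\nth+1)}\,b$ and $\sqrt{\ki}\,c$, and used $\|[b,X^\dagger]\|\geq|R|$.
The omitted terms, which include all those of the controller, are non-negative.

We now choose a constant $\sigma\in(0,1)$ and define
\begin{equation}
W=(1-\sigma)\av{X^\dagger X}+\sigma\av{XX^\dagger},\quad
h^2=\sigma h_+^2+(1-\sigma)h_-^2,\quad
k=\frac{f_+^2}{\sigma}+\frac{f_-^2}{1-\sigma},\quad
M=\nth+\sigma .
\end{equation}
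We also admit $\sigma=0$ if $f_+\equiv0$, and $\sigma=1$ if $f_-\equiv0$, omitting the corresponding term of $k$.
Equations~(\ref{eq:n1}), (\ref{eq:n2}) and (\ref{eq:Z}) then yield
\begin{equation}
\dot W\geq\Gam M|R|^2+\ki h^2,\qquad |Z|\leq\sqrt{k}\,h,
\label{eq:W}
\end{equation}
and the final value is $W(T)=n(T)+\sigma$.

\subsection{Lower bound on the occupation}

Let $m(t)\geq0$ solve the Riccati equation
\begin{equation}
\dot m=\Gam(M-m)-\frac{k(t)}{\ki}m^2,\qquad m(0)=0.
\label{eq:riccati}
\end{equation}
From Eqs.~(\ref{eq:R}), (\ref{eq:W}) and (\ref{eq:riccati}) we get
\begin{equation}
\frac{d}{dt}\left(m|R|^2\right)\leq(\dot m+\Gam m)|R|^2+2m|R||Z|
\leq\left(\Gam M-\frac{k}{\ki}m^2\right)|R|^2+2m\sqrt{k}\,h|R| .
\end{equation}
Subtracting this from the inequality for $\dot W$ leaves a perfect square,
\begin{equation}
\frac{d}{dt}\left(W-m|R|^2\right)\geq\left(\sqrt{\ki}\,h-\sqrt{k/\ki}\;m|R|\right)^2\geq0 .
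\label{eq:monotone}
\end{equation}
Instantaneous operations of the controller preserve this monotonicity.
A channel $\mathcal{E}$ that does not act on $b$ commutes with $\mathcal{A}$, so $R$ does not jump.
By the Kadison-Schwarz inequality $\mathcal{E}^\dagger(Y^\dagger Y)\geq\mathcal{E}^\dagger(Y^\dagger)\mathcal{E}^\dagger(Y)$, $W$ can only jump upwards.

Since $W-m|R|^2$ is non-negative at $t=0$, it is non-negative at $t=T$.
The function $m$ does not depend on the choice of $T$, and so
\begin{equation}
n(T)+\sigma\geq m(T)\qquad\text{for all }T\geq0,
\label{eq:pointwise}
\end{equation}
for every initial state and every controller.

\subsection{Time-averaged and transient occupation}

Equation~(\ref{eq:riccati}) implies $0<m\leq M$ for $t>0$, and it can be written as
\begin{equation}
\Gam\psi(m)=\frac{k}{\ki}-\frac{d}{dt}\frac{1}{m},\qquad \psi(m)=\frac{M-m}{m^2}.
\end{equation}
The function $\psi$ is convex on $(0,M]$, because $\psi''=(6M-2m)/m^4>0$.
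We average over $[t_0,T]$ with a fixed $t_0>0$ and denote this average by a bar.
Jensen's inequality gives
\begin{equation}
\Gam(M-\overline m)\leq\overline m^{\,2}\left[\frac{\overline k}{\ki}+\frac{1}{(T-t_0)\,m(t_0)}\right].
\end{equation}
The left side decreases with $\overline m$ and the right side increases.
By Eq.~(\ref{eq:pointwise}), we may therefore replace $\overline m$ by $\overline n+\sigma$.
For $T\to\infty$, the long-time average $n$ then obeys
\begin{equation}
\nth-n\leq\frac{(n+\sigma)^2}{4}\left(\frac{\Co_+}{\sigma}+\frac{\Co_-}{1-\sigma}\right),\qquad
\Co_\pm=\frac{4\overline{f_\pm^2}}{\ki\Gam},
\label{eq:master}
\end{equation}
for every admissible $\sigma$.
The three bounds of the main text are special cases.
\begin{itemize}
\item For the blue sideband, $\Co_+=0$. The choice $\sigma=0$ gives Eq.~(\ref{eq:blue}).
\item For the red sideband, $\Co_-=0$. If $n\leq1$, the choice $\sigma=n$ gives $\nth-n\leq\Co n$.
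\item For the full interaction, $\Co_+=\Co_-=\Co$. The choice $\sigma=n/(2n+1)$ gives $n+\sigma=2n(n+1)/(2n+1)$ and $\sigma(1-\sigma)=n(n+1)/(2n+1)^2$, and hence Eq.~(\ref{eq:full}).
\end{itemize}
The value $n=0$ cannot occur, as is seen by letting $\sigma\to0$ in Eq.~(\ref{eq:master}).

For the transient statement, let $\rho(0)$ be the product of the thermal RF state $\tau$ and any state of the remaining systems.
Since $[b^\dagger,\tau]=b^\dagger\tau/(\nth+1)=\tau b^\dagger/\nth$, we have $R(0)=\av{Xb^\dagger}/(\nth+1)=\av{b^\dagger X}/\nth$.
By the Cauchy-Schwarz inequality, $\av{XX^\dagger}\geq(\nth+1)|R|^2$ and $\av{X^\dagger X}\geq\nth|R|^2$ at $t=0$.
Thus $W(0)\geq M|R(0)|^2$, and Eq.~(\ref{eq:pointwise}) also holds with the initial value $m(0)=M$.
It remains true if $f_\pm$ are replaced by their peak values.
Then $k$ is constant and $m$ decreases monotonically, so that $\Gam(M-m)\leq km^2/\ki$ at all times.
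Together with Eq.~(\ref{eq:pointwise}), this gives Eq.~(\ref{eq:master}) for the instantaneous $n(T)$, with the peak cooperativities.

\subsection{Rotating-wave limit of a linear system}
\label{sec:rwa}

The schemes that attain the bounds are linear, and each contains a large frequency $\Lambda$ shared by some of its modes.
We record here why the rotating-wave approximation becomes exact for their steady states as $\Lambda\to\infty$.

Let $\mathsf{A}+\Lambda\mathsf{S}$ be the drift matrix of the quadratures and $\mathsf{D}$ the diffusion matrix.
The antisymmetric matrix $\mathsf{S}$ generates the common phase rotation of those modes.
Let $P\mathsf{Y}=\frac{1}{2\pi}\int_0^{2\pi}e^{-\theta\mathsf{S}}\mathsf{Y}e^{\theta\mathsf{S}}d\theta$, and assume that the averaged drift $P\mathsf{A}$ is stable.
By degenerate perturbation theory in $1/\Lambda$, the real parts of the eigenvalues of $\mathsf{A}+\Lambda\mathsf{S}$ converge to those of $P\mathsf{A}$.
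The system is therefore stable for large $\Lambda$, and its steady covariance $\mathsf{V}$ solves
\begin{equation}
\mathsf{A}\mathsf{V}+\mathsf{V}\mathsf{A}^T+\Lambda[\mathsf{S},\mathsf{V}]+\mathsf{D}=0.
\end{equation}
The map $[\mathsf{S},\cdot\,]$ vanishes on the range of $P$ and is invertible on the range of $1-P$.
Applying $1-P$ shows that $(1-P)\mathsf{V}=O[(1+|P\mathsf{V}|)/\Lambda]$.
Applying $P$ then shows that $P\mathsf{V}$ solves the Lyapunov equation for $P\mathsf{A}$ and $P\mathsf{D}$ up to terms of the same order.
That equation is nonsingular, so $\mathsf{V}$ equals the steady covariance of the averaged system up to $O(1/\Lambda)$.

\subsection{Equations of motion with a drain}

We describe the cavity and the drain $a$ in a frame rotating at $\omega_\mathrm{d}$, and the RF mode in a frame rotating at $\Om+\Oi$.
Let $\mathcal{K}$ be the Kerr constant, $n_\mathrm{d}$ the drive photon number and $\varDelta_\mathrm{d}$ the detuning of the drive from the bare cavity.
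With a suitable phase of $c$, and up to a constant, the linearized Kerr Hamiltonian of Ref.~\cite{RSB} is
\begin{equation}
(2\mathcal{K}n_\mathrm{d}-\varDelta_\mathrm{d})c^\dagger c+\frac{|\mathcal{K}|n_\mathrm{d}}{2}\left(c^2+c^{\dagger2}\right)=-\Oi\beta^\dagger\beta .
\end{equation}
Here $c=u\beta+v\beta^\dagger$ with $u^2-v^2=1$, and
\begin{equation}
\varDelta_\mathrm{d}-2\mathcal{K}n_\mathrm{d}=(u^2+v^2)\Oi,\qquad |\mathcal{K}|n_\mathrm{d}=2uv\,\Oi .
\label{eq:kerr}
\end{equation}
The drive power and detuning thus set $v$ and $\Oi$ independently.
The gain $\G=(\Oi-\varDelta_\mathrm{d}+2\mathcal{K}n_\mathrm{d})/2\Oi$ of Ref.~\cite{RSB} equals $-v^2$.
Including the pump and the drain, the Hamiltonian is
\begin{equation}
H=-\Oi\left(b^\dagger b+\beta^\dagger\beta+a^\dagger a\right)+g_-\left(c^\dagger b^\dagger+cb\right)+J_0\left(c^\dagger a+a^\dagger c\right).
\end{equation}
The dissipators are $\kappa\D[c]$, $\ka\D[a]$ and those of the RF bath, so this model is a special case of Eq.~(\ref{eq:ME}).

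We take the rotating-wave limit with $\Lambda=\Oi$.
It leaves the coupling $\geff(\beta^\dagger b+b^\dagger\beta)+J(\beta^\dagger a+a^\dagger\beta)$, where $\geff=vg_-$ and $J=uJ_0$.
It also turns $\D[c]$ into $u^2\D[\beta]+v^2\D[\beta^\dagger]$.
After removing the common rotation, the Langevin equations are
\begin{align}
\dot b&=-\tfrac{\Gam}{2}b-i\geff\beta+\sqrt{\Gam}\,b_\mathrm{in},\nonumber\\
\dot\beta&=-\tfrac{\kappa}{2}\beta-i\geff b-iJa+\sqrt{\kappa}\,\beta_\mathrm{in},\label{eq:chain}\\
\dot a&=-\tfrac{\ka}{2}a-iJ\beta+\sqrt{\ka}\,a_\mathrm{in},\nonumber
\end{align}
with input occupations $\nth$, $|\G|$ and $0$.
The Hermitian part of the drift matrix is negative definite, so these equations are stable for all couplings.

\subsection{Cooled occupation}

With the Laplace variable $s$, we define
\begin{equation}
q(s)=\left(s+\tfrac{\kappa}{2}\right)\left(s+\tfrac{\ka}{2}\right)+J^2,\qquad
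p(s)=\left(s+\tfrac{\Gam}{2}\right)q(s)+\geff^2\left(s+\tfrac{\ka}{2}\right)=s^3+p_2s^2+p_1s+p_0 .
\end{equation}
Solving Eqs.~(\ref{eq:chain}) gives
$p\,b=q\sqrt{\Gam}\,b_\mathrm{in}-i\geff(s+\ka/2)\sqrt{\kappa}\,\beta_\mathrm{in}-\geff J\sqrt{\ka}\,a_\mathrm{in}$.
The occupation is therefore
\begin{equation}
\nfin=\Gam I[q]\,\nth+\kappa\geff^2I[s+\ka/2]\,|\G| ,
\label{eq:three}
\end{equation}
where for $r(s)=r_2s^2+r_1s+r_0$ we use the standard integral
\begin{equation}
I[r]=\int\frac{d\omega}{2\pi}\left|\frac{r(i\omega)}{p(i\omega)}\right|^2
=\frac{r_2^2p_0p_1+(r_1^2-2r_0r_2)p_0+r_0^2p_2}{2p_0(p_1p_2-p_0)}.
\end{equation}

A broad drain corresponds to $\ka\to\infty$ at fixed $4J^2/\ka$, taken after the limit of large $\Oi$.
Dividing the polynomials by $\ka/2$ shows that Eq.~(\ref{eq:three}) then tends to the result for two modes, in which $\beta$ has the linewidth $\kt=\kappa+4J^2/\ka$ and is heated at the rate $\kappa|\G|=\kt N$.
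This is Eq.~(\ref{eq:drain}).
With $n_\beta=\av{\beta^\dagger\beta}$ and the flow of quanta $\Phi=i\geff\av{b^\dagger\beta-\beta^\dagger b}$, the moment equations of the two modes are
\begin{equation}
\dot n=\Gam(\nth-n)-\Phi,\qquad
\dot n_\beta=\kt(N-n_\beta)+\Phi,\qquad
\dot\Phi=-\frac{\kt+\Gam}{2}\Phi+2\geff^2(n-n_\beta).
\end{equation}
In the steady state, the last two give $n-N=\Phi/\Gc$, and the first then gives Eq.~(\ref{eq:nfin}).
For $J=0$ this agrees with the occupation derived in Ref.~\cite{RSB}.

To find the susceptibility, we add a probe term $\epsilon(t)$ near the idler frequency to $\dot c$.
Since $\beta^\dagger=uc^\dagger-vc$, the probe enters the equation for $\beta^\dagger$ resonantly as $-v\epsilon$.
The resulting cavity field is $v\av{\beta^\dagger}$.
The response is thus a Lorentzian of width $\kt$ and weight $-v^2=\G$, as stated in the main text.

\section{Supplemental Note 2: Reaching the limits by adjusting $\G$}

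\subsection{Blue-sideband pumping}

We fix $g_-$, set $N=\nB/2$, and for each $|\G|>N$ choose the drain such that $\kt=\kappa|\G|/N$.
Equation~(\ref{eq:nfin}) becomes
\begin{equation}
\frac{\Gam}{\Gc}=\frac{\kappa}{\ki}\,\frac{1}{\Co N}+\frac{\Gam}{|\G|}\left(\frac{\Gam}{4g_-^2}+\frac{N}{\kappa}\right).
\label{eq:rate}
\end{equation}
For $\kappa\to\ki$ and $|\G|\to\infty$, the occupation therefore tends to the unique solution of the linear equation
\begin{equation}
\nth-n=\Co\,\frac{\nB}{2}\left(n-\frac{\nB}{2}\right).
\end{equation}
This solution is $n=\nB$, because $\nth-\nB=\Co\nB^2/4$.
Any prescribed accuracy is reached with finite parameters, by choosing first $|\G|$, then $\ka$ and then $\Oi$ large enough.
Together with Eq.~(\ref{eq:blue}), this proves that $\nB$ is the infimum over all controllers in the blue-sideband model, for all positive $g_-$, $\ki$, $\Gam$ and $\nth$.

Two remarks concern the physical setting.
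First, a feedline that carries only coherent tones, and whose output is discarded, can be counted as part of the internal bath.
Both the bound and the construction then hold with $\ki$ replaced by $\kappa$.
Second, the blue-sideband model itself requires $\Om$ to be large compared to $\Oi$, $|\mathcal{K}|n_\mathrm{d}$ and all coupling rates, as in Ref.~\cite{RSB}.
Its cooperativity counts the pump photons and treats the Kerr drive as free.

\subsection{Arbitrary pumping}

We let the controller maintain a real coherent cavity amplitude $\gamma$ in the frame of a single pump.
We remove the static displacements and linearize, which corresponds to $g_0\to0$ at fixed $g=g_0\gamma$.
The interaction becomes $g(c+c^\dagger)(b+b^\dagger)$.
The fluctuations below contain a finite number of photons, so they do not contribute to $\Co$ in this limit.

We first show that the cavity linewidth can be changed freely at fixed $\Co$.
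Given $\mu>0$, we combine $c$ and one auxiliary mode into two independent modes $d$ and $e$, such that
\begin{equation}
c=\sqrt{\mu}\,d+\sqrt{1-\mu}\,e\quad(\mu\leq1),\qquad
c=\sqrt{\mu}\,d+\sqrt{\mu-1}\,e^\dagger\quad(\mu>1).
\end{equation}
These are a beam-splitter and a two-mode-squeezing transformation.
The controller supplies the Hamiltonian $\Lambda e^\dagger e$ and the dissipator $\mu\ki\D[e]$.
In the rotating-wave limit $\Lambda\to\infty$, the mode $e$ decouples and has the net damping rate $\ki>0$.
The mode $d$ is left with the coupling $\sqrt{\mu}\,g$ and the loss rate $\kt=\mu\ki$, and hence with the same cooperativity.

Next we write $d=u\beta+v\beta^\dagger$ with
\begin{equation}
u=\frac{\nF+1}{\sqrt{2\nF+1}},\qquad v=\frac{\nF}{\sqrt{2\nF+1}},
\end{equation}
and let the controller supply the Hamiltonian $\Om\beta^\dagger\beta$.
The signal resonance of $d$ then lies $\Om$ above the pump.
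The idler lies $\Om$ below the pump and has the gain $\G=-v^2$ of Eq.~(\ref{eq:Gopt}).
In the rotating-wave limit of large $\Om$, Eq.~(\ref{eq:nfin}) applies with $N=v^2$ and $\geff^2=\mu g^2(u+v)^2=\mu g^2(2\nF+1)$.
This gives
\begin{equation}
\frac{\Gam}{\Gc}=\frac{1+\Gam/\kt}{\Co(2\nF+1)}+\frac{\Gam}{\kt}.
\end{equation}
For $\kt/\Gam\to\infty$, the occupation tends to the unique solution of
\begin{equation}
\nth-n=\Co\left[(2\nF+1)n-\nF^2\right],
\label{eq:balance}
\end{equation}
which is $n=\nF$.

The reduced problem for $b$ and $d$ depends only on $\Co$, $\nth$, $\kt/\Gam$ and $\Om/\Gam$, and $\kt$ can be chosen freely through $\mu$.
For given $\Co$, $\nth$ and $\varepsilon>0$, there is therefore a quality factor $Q_0$ such that, whenever $\Om/\Gam\geq Q_0$, a stable linear controller achieves $n<\nF+\varepsilon$.
This holds for any value of $\ki$.

\subsection{A single cavity with unresolved sidebands}

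At weak coupling, the auxiliary mode is unnecessary for any $\ki/\Om$.
We use the parametrically driven cavity of Refs.~\cite{Asjad19,Gan19,Lau20}, with $\kappa=\ki$ and
\begin{equation}
H_\mathrm{ctrl}=\varDelta c^\dagger c+\tfrac12\left(\lambda c^{\dagger2}+\lambda^*c^2\right).
\end{equation}
Those works established that such a cavity can cool better than a linear one.
We show that one particular setting reaches the limit for all controllers.

The cavity obeys $\dot c=-(i\varDelta+\kappa/2)c-i\lambda c^\dagger+\sqrt{\kappa}\,c_\mathrm{in}$.
For vacuum input, the noise spectrum of $c+c^\dagger$ is
\begin{equation}
S(\omega)=\frac{\kappa\,|\kappa/2-i(\omega+\varDelta-\lambda^*)|^2}{|(\kappa/2-i\omega)^2+\varDelta^2-|\lambda|^2|^2}.
\end{equation}
For $\lambda=\lambda_1-i\kappa/2$ with real $\lambda_1$, this reduces to
\begin{equation}
S(\omega)=\frac{\kappa(\omega+\varDelta-\lambda_1)^2}{(\varDelta^2-\lambda_1^2-\omega^2)^2+\kappa^2\omega^2}.
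\label{eq:S}
\end{equation}
We choose $\varDelta-\lambda_1=y\Om$ and $\varDelta+\lambda_1=\Om/y$ with $y>0$.
The characteristic polynomial of the cavity is then $s^2+\kappa s+\Om^2$, which is stable, and $S(\pm\Om)=(y\pm1)^2/\kappa$.
In the weak-coupling limit, $\Gam\to0$ at fixed $\Co$, $\kappa$ and $\Om$, the cooling and heating rates are $g^2S(\pm\Om)$ \cite{Marquardt07}.
The heat balance is
\begin{equation}
\nth-n=\frac{\Co}{4}\left[(y+1)^2n-(y-1)^2(n+1)\right].
\end{equation}
For $y=2\nF+1$ this is Eq.~(\ref{eq:balance}), and so $n=\nF$.

For comparison, the condition of Ref.~\cite{Lau20} for vanishing backaction heating is $\lambda=\varDelta-\Om-i\kappa/2$.
Equation~(\ref{eq:S}) then gives $S(-\Om)=0$ and $S(\Om)=4\kappa/[\kappa^2+4(\varDelta-\Om)^2]\leq4/\kappa$, so that $n\geq\nth/(1+\Co)$.

\section{Supplemental Note 3: Parameter values}

All rates in this note are in units of $2\pi\cdot1\,$MHz.
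From Ref.~\cite{RSB} we take $\Gam=0.045$, $\kappa=0.29$, $\kappa_\mathrm{e}=0.078$, $g_0=0.175$, $|\mathcal{K}|=0.0066$, $\G=-0.35$ and $\nth=13.5$.

\subsection{A drain with finite linewidth}

For $\geff=1$, $J=1.5$ and $\ka=4$, the polynomials are
\begin{equation}
q=s^2+2.145\,s+2.54,\qquad p=s^3+2.1675\,s^2+3.5883\,s+2.0572 .
\end{equation}
The weights of the three baths are $\Gam I[q]=0.0390$, $\kappa\geff^2I[s+2]=0.1322$ and $\ka\geff^2J^2I[1]=0.8289$.
They sum to one within rounding, as $[b,b^\dagger]=1$ requires.
Equation~(\ref{eq:three}) gives $\nfin=0.57$, whereas Eq.~(\ref{eq:nfin}) with $J=0$ gives $2.15$.

The pump corresponds to about $93$ photons.
Both occupations are rotating-wave values, so $\Oi$ must be large compared to $\ka$.
By Eq.~(\ref{eq:kerr}), a splitting $\Oi=20$ requires $n_\mathrm{d}\approx4200$, about four times the drive photon number used in Ref.~\cite{RSB}.
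The estimate assumes that the stronger tones neither heat the baths nor change the loss rates.

\subsection{The limit at a demonstrated pump strength}

For the normal-mode splitting data, Ref.~\cite{RSB} reports $g_-=0.48$.
With $\ki=0.212$, this gives $\Co=96.6$ and $\nB=0.73$.
We can compare this with resolved red-sideband cooling by a linear cavity at the same coupling $g$, which is described by Eq.~(\ref{eq:nfin}) with $N=0$ and $\geff=g$.
There $1/\Gc>\kt/4g^2+1/\kt\geq1/g$ for every linewidth $\kt$, and so $\nfin>\Gam\nth/(\Gam+g)\approx1.16$.
At this pump photon number, the optimal blue-detuned scheme can thus cool below one quantum, while the conventional red-detuned scheme cannot.

\end{document}
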